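\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\dia}{\hfill$\diamond$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rk}{\mathrm{rank}}

\begin{document}
\title{Truthful Target Allocations for International Kidney Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In an international kidney exchange programme, each of $n$ countries owns some vertices of a compatibility graph and wants as many of them as possible to be matched. A country may withhold vertices and match these among themselves. For arbitrary~$n$, the best known approximation ratio of a mechanism that makes withholding unprofitable is the ratio~$2$ of {\tt Mix-and-Match}, from 2010. We give a polynomial-time mechanism that is truthful in expectation and has ratio $\frac{54}{29}<1.863$ for every~$n$. It first prescribes a target allocation built from marginal contributions, and then meets this target exactly by a lottery over matchings. We also give a deterministic mechanism with the same ratio in which withholding gains a country at most three transplants. Our results do not cover the stronger model in which withheld vertices may also be matched to vertices that the mechanism leaves unmatched.
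\end{abstract}

\section{Introduction}\label{s-intro}

We consider countries that merge their pools of patient-donor pairs in order to carry out more $2$-way kidney exchanges. Benedek, Bir\'o, Kern, P\'alv\"olgyi and Paulusma~\cite{BBKPP} model such a programme as a partitioned matching game. They separate two tasks: a solution concept prescribes how many transplants each country should receive, and a matching is then chosen to come close to this target. In their work all pairs are known to the programme. In this paper we apply the same separation to a different problem, in which countries may withhold pairs. Our goal is to get below the approximation ratio~$2$ by an amount that does not depend on the number of countries. We first define the problem.

\subsection{Basic Terminology}\label{s-basic}

An {\it instance} is a graph $G=(V,E)$ with a partition $(V_1,\ldots,V_n)$ of $V$ into possibly empty sets. The vertices in $V_p$ are the patient-donor pairs of {\it country} $p\in N=\{1,\ldots,n\}$, and the edges are the possible exchanges. An edge is {\it domestic} if its ends belong to the same country, and {\it international} otherwise. For $S\subseteq N$ and $z\in\R^N$, let $V(S)=\bigcup_{p\in S}V_p$ and $z(S)=\sum_{p\in S}z_p$. We write $S+p$ for $S\cup\{p\}$ and $S-p$ for $S\setminus\{p\}$.

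Let $\mu(G)$ be the size of a maximum matching of $G$. The {\it partitioned matching game} of the instance gives a coalition $S$ the value $\mu(G[V(S)])$. We write $\nu_p=\mu(G[V_p])$ for the value of country~$p$ on its own. The {\it utility} $s_p(M)$ of $p$ is the number of vertices of $V_p$ covered by the matching~$M$. We call $M$ {\it individually rational} if $s_p(M)\geq 2\nu_p$ for every~$p$. To {\it switch} a set of edges $P$ in $M$ means to replace $M$ by the symmetric difference $M\oplus P$.

A {\it mechanism} $f$ maps each instance to a possibly random matching $f(G)$. It has {\it ratio} $r$ if $\mu(G)\leq r\cdot\E|f(G)|$ for every instance. A country~$p$ may withhold a set $H\subseteq V_p$, carry out the best exchanges within $H$ itself, and register only $V_p\setminus H$. The mechanism is {\it truthful (in expectation)} if for all $G$, $p$ and $H\subseteq V_p$,
\begin{equation}\label{e-truth}
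\E\,s_p(f(G))\;\geq\;\E\,s_p(f(G-H))+2\mu(G[H]).
\end{equation}
This describes countries that arrange their private exchanges before the international matching run. In a stronger model, a country also has {\it recourse}: after the run, it may match vertices of $H$ to those of its registered vertices that were left unmatched. A mechanism that is truthful with recourse satisfies~(\ref{e-truth}). All our results are for the model without recourse.

\subsection{Known Results for Truthful Mechanisms}\label{s-known}

Ashlagi, Fischer, Kash and Procaccia~\cite{AFKP} proved that no deterministic truthful mechanism has ratio below~$2$; their example does not use recourse. They also introduced the randomized mechanism {\tt Mix-and-Match}. It splits the countries at random into two sides, gives every country a maximum domestic matching, and adds as many edges between the two sides as possible. It is truthful, even with recourse, and has ratio~$2$. They left the optimal randomized ratio open and, in the conference version of their paper, guessed that it is~$2$ for more than two countries.

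Caragiannis, Filos-Ratsikas and Procaccia~\cite{CFP} obtained ratio $\frac32$ for two countries. For arbitrary~$n$, Esfandiari and Kortsarz~\cite{EK} reduced the variance of {\tt Mix-and-Match}. They also turned it into a deterministic mechanism of ratio~$2$ in which withholding gains a country at most $2\lceil\log_2 n\rceil$ transplants. Stronger guarantees are known for random compatibility graphs~\cite{AR}. Recently, Cembrano, Klimm, Knaack and Merino~\cite{CKKM} studied the different model in which agents own edges, and obtained ratio $\frac{2n}{n+1}$ for unit weights.

To our knowledge, no truthful mechanism was known whose ratio stays bounded away from~$2$ as $n$ grows, with or without recourse. The next example shows that a better choice of the two sides cannot give one.

\medskip\noindent
{\it Example 1.} Let $G$ consist of $\binom n2$ disjoint edges, one for each pair of countries. At most $n^2/4$ of them run between the two sides of any bipartition of $N$. Hence a mechanism that only uses international edges across a bipartition has ratio at least $2-\frac2n$, however the bipartition is chosen.\dia

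\subsection{New Results}\label{s-new}

Our main result, proven in Section~\ref{s-main}, shows that without recourse the ratio~$2$ is not optimal, even in the limit of many countries (see also Table~\ref{t-table}).

\begin{theorem}\label{t-main}
There is a polynomial-time mechanism that, for every number of countries, is truthful in expectation, always returns an individually rational matching, and has ratio $\frac{54}{29}$.
\end{theorem}

\noindent
By the lower bound of~\cite{AFKP}, a deterministic mechanism with this ratio cannot be exactly truthful. In Section~\ref{s-det} we prove that an additive constant is enough.

\begin{theorem}\label{t-det}
There is a deterministic polynomial-time mechanism $f$ that, for every number of countries, returns an individually rational matching, has ratio $\frac{54}{29}$, and satisfies $s_p(f(G-H))+2\mu(G[H])\leq s_p(f(G))+3$ for all $G$, $p$ and $H\subseteq V_p$.
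\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{l|c|c|l}
 & \ ratio\ \ & \ gain from withholding\ \ & \\
\hline
randomized & $2$ & $0$ & \ \cite{AFKP}\\
 & $\mathbf{54/29}$ & $\mathbf{0}$ & \ Theorem~\ref{t-main}\\
\hline
deterministic\ \ & $2$ & $2\lceil\log_2 n\rceil$ & \ \cite{EK}\\
 & $\mathbf{54/29}$ & $\mathbf{3}$ & \ Theorem~\ref{t-det}
\end{tabular}
\vspace*{2mm}
\caption{Upper bounds for an arbitrary number $n$ of countries in the model without recourse. New results are in {\bf bold}.}\label{t-table}
\end{table}

\subsection{An Application of Target Allocations}\label{s-app}

Condition~(\ref{e-truth}) involves only the expected utilities. We may therefore follow~\cite{BBKPP} and choose the utilities first and the matching afterwards. Marginal contributions, as used by Shapley~\cite{Sh} and Groves~\cite{Gr}, are natural targets, because a country cannot raise its marginal contribution by withholding vertices.

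The difficulty is that a target must be met {\it exactly}. A country that receives more than its target may try to influence the surplus. Nor can a surplus be thrown away, as in the model of~\cite{CKKM}, since deleting an international edge hurts two countries.

Our main tool, Lemma~\ref{l-sandwich}, gives each country an interval such that {\it every} choice of one number from each interval is met exactly by some lottery over matchings. The lower end of the interval cannot be raised by withholding, and neither can a suitable marginal contribution, which never exceeds the upper end. We give each country the larger of these two numbers. No bipartition of the countries is needed for this.

We also use the following earlier ideas. Fixing maximum domestic matchings and classifying countries at random come from~\cite{AFKP}. The second half of the proof of Lemma~\ref{l-sandwich} is the greedy argument for jump systems of Bouchet and Cunningham~\cite{BC}. Lemma~\ref{l-round} refines a balancing argument of~\cite{EK}, and Theorem~\ref{t-det} uses the interval construction of~\cite{BBKPP}.

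\section{The Proof of Theorem~\ref{t-main}}\label{s-main}

We fix a set $A\subseteq N$, which the mechanism will later choose at random, and let $Q=N\setminus A$. We order the countries by listing first $A$ and then $Q$, each by increasing index. Let $S_p$ be the set of countries before~$p$. Let $G_A$ be obtained from $G$ by deleting all edges between two different countries of~$A$.

For each $p$, let $M_p$ be a maximum matching of $G[V_p]$, chosen by a fixed rule that looks only at $G[V_p]$. Let $B_p$ be the set of vertices it covers, and let $M^0=\bigcup_p M_p$. A matching of $G_A$ is {\it tight} if it has $\nu_q$ edges inside $V_q$ for every $q\in Q$. It is {\it admissible} if it is tight and covers $B_p$ for every $p\in A$. So the domestic edges of a country in $A$ may be given up, provided that their ends stay covered.

The {\it gain} of $p$ in an admissible matching $M$ is $g_p(M)=s_p(M)-2\nu_p\geq 0$. For $q\in Q$, it equals the number of international edges of $M$ at $V_q$. We write $g_I(M)=\sum_{p\in I}g_p(M)$.

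\begin{lemma}\label{l-switch}
Let $M,M'$ be tight matchings and let $P$ be a component of $M\oplus M'$. Then $M\oplus P$ is tight. If $M$ and $M'$ are admissible, then so is $M\oplus P$.
\end{lemma}

\begin{proof}
For $q\in Q$, the matchings $M\oplus P$ and $M'\oplus P$ together have $2\nu_q$ edges inside $V_q$, and neither has more than $\nu_q$. A vertex covered by both $M$ and $M'$ is covered by $M\oplus P$.\qed
\end{proof}

\noindent
We next encode the possible gains in a matrix. For $q\in Q$, consider the vertices that are missed by some maximum matching of $G[V_q]$. We call the components of the subgraph they induce the {\it cells} of~$q$. The vertices of $V_q$ that lie in no cell but have a neighbour in a cell of $q$ are the {\it anchors} of~$q$. All other vertices of $V_q$ form the {\it remainder}. The Gallai--Edmonds Theorem (see~\cite{LP}) states the following, and the decomposition can be found in polynomial time.
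\begin{itemize}
\item Deleting any one vertex from a cell leaves a graph with a perfect matching.
\item The maximum matchings of $G[V_q]$ are exactly the matchings that consist of a perfect matching of the remainder, edges matching all anchors into distinct cells, and in each cell a matching that misses exactly one of its vertices.
\end{itemize}
We obtain a simple graph $G^*$ from $G_A$ by doing the following for every $q\in Q$.
\begin{itemize}
\item Delete the remainder of $q$.
\item Delete all edges at the anchors of $q$, except those going to cells of $q$.
\item Contract each cell of $q$ to a single vertex.
\end{itemize}
Let $W_p$ be the set of vertices of country $p$ in $G^*$; so $W_p=V_p$ for $p\in A$. The matching $M^0$ induces a matching $M^*$ of $G^*$ that covers all anchors. Let $Z$ be the set of vertices covered by $M^*$. We put $Y_p=W_p\setminus Z$, $Y_S=\bigcup_{p\in S}Y_p$ and $Y=Y_N$.

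Let $\Theta$ be the Tutte matrix of $G^*$. This is the skew-symmetric matrix with entries $\Theta_{uv}=-\Theta_{vu}=t_{uv}$ for edges $uv$, where the $t_{uv}$ are distinct indeterminates, and with zeros elsewhere. By Tutte's theorem~\cite{Tu}, $\Theta[X,X]$ is nonsingular if and only if $G^*[X]$ has a perfect matching. In particular, we can form the skew-symmetric matrix
$$\Omega=\Theta[Y,Y]-\Theta[Y,Z]\,\Theta[Z,Z]^{-1}\,\Theta[Z,Y].$$
Block elimination gives, for all $X,X'\subseteq Y$,
\begin{equation}\label{e-schur}
\rk\,\Omega[X,X']=\rk\,\Theta[Z\cup X,Z\cup X']-|Z|.
\end{equation}
For $S,R\subseteq N$ and $p\notin S$, we define
$$\rho(S,R)=\rk\,\Omega[Y_S,Y_R]\qquad\mbox{and}\qquad\delta_p(S,R)=\rho(S+p,R)-\rho(S,R).$$
Note that $\rho(S,R)=\rho(R,S)$. The number $\delta_p(S,R)$ is the dimension of the span of the rows $Y_p$ modulo the rows $Y_S$, all restricted to the columns $Y_R$. Enlarging $S$ or deleting columns maps this quotient space onto the new one. Hence,
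\begin{equation}\label{e-mono}
\delta_p(S',R')\leq\delta_p(S,R)\quad\mbox{whenever } S\subseteq S'\subseteq N-p \mbox{ and } R'\subseteq R.
\end{equation}
We will twice use the fact that a row basis and a column basis of a matrix meet in a nonsingular submatrix.

\begin{lemma}\label{l-rank}
For $I\subseteq R\subseteq N$, the number $\rho(I,R)$ is the maximum of $g_I(M)$ over all admissible matchings $M$ with $g_p(M)=0$ for every $p\notin R$.
\end{lemma}

\begin{proof}
We first show that the gain vectors of admissible matchings are exactly the vectors $(|X\cap Y_p|)_{p\in N}$ for which $X\subseteq Y$ and $\Omega[X,X]$ is nonsingular. By~(\ref{e-schur}), the latter means that $G^*[Z\cup X]$ has a perfect matching.

Take such a perfect matching and replace each of its edges by a corresponding edge of $G_A$. It matches all anchors into distinct cells and uses at most one vertex of each cell. By the Gallai--Edmonds Theorem, we can complete it inside the cells and remainders to an admissible matching. For $q\in Q$, the number of cells of $q$ in $Z$ equals the number of anchors of~$q$. Hence every country $p$ has gain $|X\cap Y_p|$.

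Conversely, let $M$ be admissible. It induces a matching $F$ of $G^*$ that covers all anchors and all sets $B_p$ with $p\in A$. For $q\in Q$, the number of cells of $q$ covered by $F$ exceeds the number of anchors of $q$ by $g_q(M)$. Suppose that $F$ misses a cell of $q$ that lies in $Z$. The path of $F\oplus M^*$ starting there alternates between cells and anchors of $q$, and ends in a cell of $Y_q$. Switching it covers the first cell and uncovers the last. After repeating this, $F$ covers $Z$ and exactly $g_p(M)$ vertices of each $Y_p$, as required.

Now, if $X\subseteq Y_R$ and $\Omega[X,X]$ is nonsingular, then $|X\cap Y_I|\leq\rho(I,R)$. To attain equality, extend a row basis of $\Omega[Y_I,Y_R]$ to a row basis $X$ of $\Omega[Y_R,Y_R]$. By skew-symmetry $X$ is also a column basis, so $\Omega[X,X]$ is nonsingular.\qed
\end{proof}

\noindent
An admissible matching in which all countries of $Q$ have gain~$0$ has no international edges. So Lemma~\ref{l-rank} gives $\rho(A,A)=0$, that is,
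\begin{equation}\label{e-zero}
\Omega[Y_A,Y_A]=0.
\end{equation}
The following lemma tells us which targets can be met exactly.

\begin{lemma}\label{l-sandwich}
Let $\tau\in\R^N$ satisfy $\delta_p(S_p,N-p)\leq\tau_p\leq\delta_p(S_p,N)$ for every $p\in N$. Then $\tau$ is a convex combination of gain vectors of admissible matchings.
\end{lemma}

\begin{proof}
We proceed by two claims.

\medskip\noindent
{\it Claim 1: $\tau(I)-\tau(J)\leq\rho(I,N\setminus J)$ for all disjoint $I,J\subseteq N$.}\\
{\it Proof}: By~(\ref{e-mono}) and telescoping,
$$\tau(I)\leq\sum_{p\in I}\delta_p(S_p\cap I,N)=\rho(I,N).$$
For $p\in J$, we have $I\subseteq N-p$ and $S_p\subseteq(N\setminus J)\cup(S_p\cap J)$. Hence, again by~(\ref{e-mono}),
$$\tau(J)\geq\sum_{p\in J}\delta_p\big((N\setminus J)\cup(S_p\cap J),\,I\big)=\rho(N,I)-\rho(N\setminus J,I).$$
The claim follows by subtracting and using the symmetry of $\rho$.\dia

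\medskip\noindent
Let $c\in\R^N$. By the separation theorem, it suffices to find an admissible $M$ with $c\cdot g(M)\geq c\cdot\tau$. List the countries as $p_1,\ldots,p_n$ with $|c_{p_1}|\geq\cdots\geq|c_{p_n}|$. Let $\varepsilon_i=1$ if $c_{p_i}\geq 0$ and $\varepsilon_i=-1$ otherwise, and put $h_k(z)=\sum_{i\leq k}\varepsilon_iz_{p_i}$. Choose an admissible $M$ for which the vector $(\varepsilon_1g_{p_1}(M),\ldots,\varepsilon_ng_{p_n}(M))$ is lexicographically maximum.

\medskip\noindent
{\it Claim 2: $h_k(g(M))\geq h_k(g(M'))$ for every $k$ and every admissible $M'$.}\\
{\it Proof}: Suppose not. The effects of switching the components of $M\oplus M'$ add up, so switching some component $P$ increases $h_k$. This component is a path, and each of its two ends contributes $+1$ or $-1$ to one entry of the vector above. As $h_k$ increases, some end contributes $+1$ within the first $k$ entries, and neither end contributes $-1$ there. So $M\oplus P$, which is admissible by Lemma~\ref{l-switch}, has a lexicographically larger vector, a contradiction.\dia

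\medskip\noindent
Fix $k$, and let $I$ and $J$ consist of the countries $p_i$ with $i\leq k$ and $\varepsilon_i=1$ or $\varepsilon_i=-1$, respectively. Lemma~\ref{l-rank} with $R=N\setminus J$ gives an admissible $M'$ with $h_k(g(M'))=\rho(I,N\setminus J)$. By Claims 1 and 2, $h_k(g(M))\geq h_k(\tau)$. Finally, with $c_{p_{n+1}}=0$, we have $c\cdot z=\sum_k(|c_{p_k}|-|c_{p_{k+1}}|)\,h_k(z)$ for all $z$. The coefficients are non-negative, so $c\cdot g(M)\geq c\cdot\tau$.\qed
\end{proof}

\noindent
We can now define the target allocation $x^A$. For $p\in N$, let
\begin{align*}
\ell_p&=\delta_p(S_p,N-p),\\
m_p&=\tfrac12\big(\rho(S_p+p,S_p+p)-\rho(S_p,S_p)\big),\\
x^A_p&=2\nu_p+\max\{\ell_p,m_p\}.
\end{align*}

\noindent\rule{\textwidth}{0.1mm}\\
{\tt Target-and-Match}\\[4pt]
\begin{tabular}{lcl}
{\it input} &:& a graph $G$ with a partition $(V_1,\ldots,V_n)$\\
{\it output} &:& a matching of $G$.
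\end{tabular}

\smallskip\noindent
{\bf Step 1.} Put each country in $A$ independently with probability $\frac13$.

\smallskip\noindent
{\bf Step 2.} Compute the target allocation $x^A$.

\smallskip\noindent
{\bf Step 3.} Compute a lottery over admissible matchings in which every country $p$ has expected utility $x^A_p$, and return a matching drawn from it.

\noindent\rule{\textwidth}{0.1mm}

\medskip\noindent
{\it Example 2.} Let $G$ be the path $abcd$ with $V_1=\{b\}$, $V_2=\{a,d\}$ and $V_3=\{c\}$, and let $A=\emptyset$. Then $\ell=(1,1,1)$ and $m=(0,1,1)$, so $x^A=(1,1,1)$. No matching has these utilities, as their sum is odd. The target is met by choosing each of $\{ab,cd\}$ and $\{bc\}$ with probability $\frac12$.\dia

\medskip\noindent
To prove truthfulness, we describe $\ell_p$ and $m_p$ in terms of the original graph. For $S\subseteq A$, let $\alpha(S)$ be the largest number of vertices of $V(S)$ covered by a tight matching of $G_A[V(S\cup Q)]$. For $S\supseteq A$, let $\beta(S)$ be the largest size of a matching of $G_A[V(S)]$ that has $\nu_q$ edges inside $V_q$ for every $q\in S\cap Q$. Neither number depends on the vertices of a country outside the subgraph in its definition.

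\begin{lemma}\label{l-ab}
If $S\subseteq A$, then $\rho(S,N)=\alpha(S)-2\nu(S)$. If $S\supseteq A$, then $\rho(S,S)=2\beta(S)-2\nu(S)$.
\end{lemma}

\begin{proof}
In both cases, ``$\leq$'' follows by restricting the matching given by Lemma~\ref{l-rank} to the relevant subgraph.

For ``$\geq$'', take a matching attaining $\alpha(S)$ or $\beta(S)$, and add $M_r$ for every country $r$ outside the relevant subgraph. This gives a tight matching $M$. Suppose that $M$ misses a vertex $u\in B_p$ with $p\in A$; note that $p\in S$. Switch the path of $M\oplus M^0$ that starts at $u$. This path lies in the relevant subgraph, and the new matching is tight by Lemma~\ref{l-switch}. It covers $u$, and it uncovers at most one vertex, which is not covered by $M^0$. So neither $|M|$ nor the number of covered vertices of $V(S)$ decreases. After repeating this, $M$ is admissible, and in the second case all countries outside $S$ still have gain~$0$. Now apply Lemma~\ref{l-rank}.\qed
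\end{proof}

\noindent
It remains to describe $\ell_p$ for $p\in Q$. Let
$$U_0=(Z\setminus W_p)\cup Y_{S_p},\qquad C_0=V(G^*)\setminus W_p,\qquad \Lambda=\Theta[U_0,C_0].$$
The matrix $\Lambda$ does not depend on the vertices of $p$. A set $C\subseteq C_0$ is {\it removable} if deleting the columns $C$ does not lower the rank of $\Lambda$. A set $X\subseteq V_p$ is {\it available} if there is a bijection from $X$ to a removable set such that each vertex of $X$ is adjacent in $G_A$ to its image (to some vertex of its image, if this is a cell). Subsets of available sets are available. Moreover, whether $X$ is available does not depend on the other vertices of~$p$. Finally, $X$ is {\it spare} if some maximum matching of $G[V_p]$ covers no vertex of $X$.

\begin{lemma}\label{l-ell}
For $p\in Q$, the number $\ell_p$ is the largest size of a subset of $V_p$ that is both spare and available.
\end{lemma}

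\begin{proof}
Let $K$ be the set of anchors of $p$ and let $k=|K|$. Exactly $k$ cells of $p$ lie in $Z$. As $M^*$ matches them to $K$, they form a nonsingular $k\times k$ block of $\Theta$ with $K$.

By~(\ref{e-schur}), $\rho(S_p+p,N-p)+|Z|$ is the rank of $\Theta[U_0\cup W_p,\,C_0\cup(Z\cap W_p)]$. In this matrix, the rows $K$ vanish outside the columns of the $k$ cells just mentioned. Eliminating these rows and columns shows that its rank is $k+\rk\,\Lambda'$, where
$$\Lambda'=\begin{pmatrix}\Lambda&0\\ \Gamma_1&\Gamma_2\end{pmatrix}.$$
Here the lower rows are indexed by all cells of $p$, and the right-hand columns by $K$. For $\rho(S_p,N-p)$, only the $k$ cells in $Z$ are present among the lower rows, and the same elimination gives $\rho(S_p,N-p)+|Z|=2k+\rk\,\Lambda$. Hence,
$$\ell_p=\rk\,\Lambda'-\rk\,\Lambda-k.$$
Each indeterminate in $\Gamma_1$ or $\Gamma_2$ occurs only once in $\Lambda'$, because no cell of $p$ indexes a column of $\Lambda'$. Fix a row basis $U_1$ of $\Lambda$.

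Extend $U_1$ by a set $D$ of cells to a row basis of $\Lambda'$, so $|D|=k+\ell_p$. Extend the linearly independent columns $K$ to a column basis. The two bases meet in a nonsingular submatrix, whose determinant we expand along the rows $D$. A nonzero term yields a matching of $G^*$ from $D$ onto a set of columns such that the rows $U_1$ are independent on the other columns. This set contains $K$, as the columns $K$ vanish on $U_1$. So it equals $K\cup C$, where $C$ is removable and $|C|=\ell_p$. From each cell matched to $C$, take a vertex adjacent to the partner of that cell. These $\ell_p$ vertices form an available set. It is spare by the Gallai--Edmonds Theorem, since the anchors are matched to other cells.

Conversely, let $X$ be spare and available, with removable image $C$. By the Gallai--Edmonds Theorem, the vertices of $X$ lie in distinct cells, and the anchors can be matched to $k$ further cells. So a set $D$ of $k+|X|$ cells is matched onto $K\cup C$. In $\Gamma_1$ and $\Gamma_2$, set the entries of this matching to $1$ and all other entries to $0$. The rows $U_1$ are independent on $C_0\setminus C$, so the rows $U_1\cup D$ are independent after this substitution, and thus also before it. Hence $|X|\leq\ell_p$.\qed
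\end{proof}

\begin{lemma}\label{l-truth}
Let $H\subseteq V_p$, and let $x^A$ and $\hat x^A$ be the target allocations for $G$ and $G-H$, respectively. Then $x^A_p\geq\hat x^A_p+2\mu(G[H])$.
\end{lemma}

\begin{proof}
We mark all quantities for $G-H$ by a hat, and write $\eta=\mu(G[H])$.

\medskip\noindent
{\bf Case 1.} $p\in A$.\\
Then $S_p+p\subseteq A$. By~(\ref{e-zero}), $m_p=0$ and $\ell_p=\rho(S_p+p,N)-\rho(S_p,N)$. So Lemma~\ref{l-ab} gives $x^A_p=\alpha(S_p+p)-\alpha(S_p)$, and likewise for $G-H$. We have $\alpha(S_p)=\hat\alpha(S_p)$. Adding a maximum matching of $G[H]$ to a matching attaining $\hat\alpha(S_p+p)$ shows that $\alpha(S_p+p)\geq\hat\alpha(S_p+p)+2\eta$.

\medskip\noindent
{\bf Case 2.} $p\in Q$.\\
Let $\Delta=\nu_p-\hat\nu_p-\eta\geq 0$. It suffices to show that $\ell_p\geq\hat\ell_p-2\Delta$ and $m_p\geq\hat m_p-2\Delta$, as then
$$x^A_p\geq 2\nu_p-2\Delta+\max\{\hat\ell_p,\hat m_p\}=\hat x^A_p+2\eta.$$
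Let $X$ be spare in $G-H$. A maximum matching of $G[V_p\setminus H]$ avoiding $X$ and a maximum matching of $G[H]$ together have $\nu_p-\Delta$ edges. By $\Delta$ augmentations we obtain a maximum matching of $G[V_p]$ that covers only $2\Delta$ further vertices. So $X$ has a subset $X_0$ that is spare in $G$, with $|X_0|\geq|X|-2\Delta$.

First choose $X$ to be spare and available in $G-H$ with $|X|=\hat\ell_p$. Then $X_0$ is spare and available in $G$, so $\ell_p\geq\hat\ell_p-2\Delta$ by Lemma~\ref{l-ell}.

Next, Lemma~\ref{l-ab} gives $m_p=\beta(S_p+p)-\beta(S_p)-\nu_p$, and we have $\beta(S_p)=\hat\beta(S_p)$. Take a matching attaining $\hat\beta(S_p+p)$, and now let $X$ be the set of vertices of $p$ on its international edges. This set is spare in $G-H$. Delete the edges at $X\setminus X_0$, and replace the domestic edges of $p$ by a maximum matching of $G[V_p]$ avoiding $X_0$. This shows that $\beta(S_p+p)-\nu_p\geq\hat\beta(S_p+p)-\hat\nu_p-2\Delta$, so $m_p\geq\hat m_p-2\Delta$.\qed
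\end{proof}

\noindent
We restate Theorem~\ref{t-main} and complete its proof.

\medskip\noindent
{\bf Theorem~\ref{t-main} (restated).}
{\it There is a polynomial-time mechanism that, for every number of countries, is truthful in expectation, always returns an individually rational matching, and has ratio $\frac{54}{29}$.}

\begin{proof}
We show that {\tt Target-and-Match} has these properties.

\medskip\noindent
{\it Correctness and truthfulness.}
By the symmetry of $\rho$,
$$2m_p=\delta_p(S_p,S_p+p)+\delta_p(S_p,S_p).$$
So by~(\ref{e-mono}), both $\ell_p$ and $m_p$ are at most $\delta_p(S_p,N)$. Hence Lemma~\ref{l-sandwich} applies to $\tau_p=\max\{\ell_p,m_p\}$, and the lottery in Step~3 exists. Every admissible matching is individually rational. The set $A$ is drawn independently of the registered graph, so averaging Lemma~\ref{l-truth} over $A$ gives~(\ref{e-truth}).

\medskip\noindent
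{\it Approximation ratio.}
Given $A$, the expected size of the output is $\frac12x^A(N)$. By~(\ref{e-zero}) and telescoping, $\ell(A)=\rho(A,N)$ and $m(Q)=\frac12\rho(N,N)$. Therefore,
\begin{equation}\label{e-size}
\tfrac12x^A(N)\geq\nu(N)+\tfrac12\rho(A,N)+\tfrac14\rho(N,N).
\end{equation}
The symmetric difference of $M^0$ and a maximum matching of $G$ contains $\mu(G)-\nu(N)$ vertex-disjoint $M^0$-augmenting paths. We fix these paths, independently of $A$, and divide them into three types.
\begin{itemize}
\item {\it Type 1:} a single edge, or a path with three edges that has an end in the country of its middle edge.
\item {\it Type 2:} any other path with three edges.
\item {\it Type 3:} a path with at least five edges.
\end{itemize}
Let $a_i$ be the number of paths of type $i$. Counting edges of $M^0$ on the paths, we find that
\begin{equation}\label{e-count}
\mu(G)=\nu(N)+a_1+a_2+a_3\qquad\mbox{and}\qquad\nu(N)\geq a_2+2a_3.
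\end{equation}
Each $M_p$ is maximum, so the two ends of a path of type~1 lie in different countries. Such a path has exactly one international edge, which joins these two countries. Switching it does not change the number of domestic edges of any country.

We call a path of type~1 {\it usable} unless both of its ends belong to countries of $A$. This has probability $\frac89$, and with probability $\frac49$ exactly one end belongs to a country of $A$. We call a path of type~2 {\it usable} if its middle edge belongs to a country of $A$ and both of its ends belong to countries of $Q$. This has probability at least $\frac13\cdot(\frac23)^2=\frac4{27}$.

Switching all usable paths in $M^0$ gives an admissible matching, in which each end of a usable path adds $1$ to the gain of its country. By Lemma~\ref{l-rank},
$$\E\,\rho(A,N)\geq\tfrac49a_1\qquad\mbox{and}\qquad\E\,\rho(N,N)\geq 2\left(\tfrac89a_1+\tfrac4{27}a_2\right).$$
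By~(\ref{e-size}), the expected size of the output is at least $\nu(N)+\frac23a_1+\frac2{27}a_2$. Using~(\ref{e-count}), we conclude that
\begin{align*}
\nu(N)+\tfrac23a_1+\tfrac2{27}a_2-\tfrac{29}{54}\mu(G)
&=\tfrac{25}{54}\big(\nu(N)-a_2\big)+\tfrac7{54}a_1-\tfrac{29}{54}a_3\\
&\geq\tfrac7{54}a_1+\tfrac{21}{54}a_3\;\geq\;0.
\end{align*}

\noindent
{\it Running time analysis.}
By~(\ref{e-schur}), Step~2 needs the ranks of $O(n)$ submatrices of a Tutte matrix. Cunningham and Geelen~\cite{CG} showed that the rank of any such submatrix can be computed deterministically in polynomial time.

For Step~3, we can maximize any linear function $c\cdot g(M)$ over the admissible matchings by one maximum weight matching computation~\cite{Ed}. Give an edge between $V_p$ and $V_q$ weight $c_p+c_q$, also when $p=q$. Add a sufficiently large bonus for each of its ends in $\bigcup_{r\in A}B_r$, and the same bonus if it is a domestic edge of a country in $Q$. The matchings with the largest total bonus are exactly the admissible ones. Given such an optimization algorithm, the ellipsoid method writes any rational point of the convex hull of the gain vectors as a convex combination of polynomially many of them, in polynomial time~\cite{GLS}. These gain vectors are produced by the optimization algorithm, so we also obtain the corresponding matchings.\qed
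\end{proof}

\section{The Proof of Theorem~\ref{t-det}}\label{s-det}

To remove the randomness, we return one large matching that is close to the target. The next lemma shows that such a matching exists.

\begin{lemma}\label{l-round}
Let $x$ be the vector of expected utilities of a lottery over individually rational matchings of $G$. Then $G$ has an individually rational matching $M$ with $|M|\geq\frac12x(N)$ and $|s_p(M)-x_p|<2$ for every $p\in N$.
\end{lemma}

\begin{proof}
The lotteries over individually rational matchings with expected utilities $x$ form a compact set. Choose one that minimizes $\E\sum_p s_p(M)^2$. Let $M$ and $M'$ be in its support, and let $d_p=s_p(M)-s_p(M')$. We claim that $|d_p|\leq 2$ for every~$p$.

Suppose that $|d_p|\geq 3$. Call an end of a path of $M\oplus M'$ {\it positive} if $M$ covers it, and {\it negative} otherwise. In each country $q$, pair positive with negative ends for as long as possible. This leaves $|d_q|$ unpaired ends, all with the sign of $d_q$. The pairs link the paths into chains. Take a chain that starts at an unpaired end in country~$p$. It finishes at another unpaired end, say in country~$q$.

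Switch all paths of this chain in both $M$ and $M'$. The sum of the two utility vectors is unchanged, and the effects of paired ends cancel. If $q\neq p$, then $|d_p|$ drops by $2$, and $|d_q|\geq 1$ is replaced by $\big||d_q|-2\big|\leq|d_q|$. If $q=p$, then $|d_p|$ is replaced by $\big||d_p|-4\big|<|d_p|$. In both cases, the new utilities of every country lie between its old ones, so the new matchings are individually rational. Moving a small equal amount of probability from $M$ and $M'$ to the new matchings preserves $x$ and lowers $\E\sum_ps_p(M)^2$. This contradiction proves the claim.

It follows that $|s_p(M)-x_p|<2$ for every $p$ and every $M$ in the support, since $x_p$ is an average in which $s_p(M)$ itself has positive weight. The expected size is $\frac12x(N)$, so some matching in the support is at least this large.\qed
\end{proof}

\noindent
{\bf Theorem~\ref{t-det} (restated).}
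{\it There is a deterministic polynomial-time mechanism $f$ that, for every number of countries, returns an individually rational matching, has ratio $\frac{54}{29}$, and satisfies $s_p(f(G-H))+2\mu(G[H])\leq s_p(f(G))+3$ for all $G$, $p$ and $H\subseteq V_p$.}

\begin{proof}
The analysis of the ratio in Theorem~\ref{t-main} only uses events that involve at most three countries. Let $\mathbb F$ be the smallest field of characteristic~$3$ with at least $n$ elements. Identify $N$ with a subset of $\mathbb F$, and fix a set $\mathbb F_0\subseteq\mathbb F$ of size $|\mathbb F|/3$. For each of the $O(n^3)$ polynomials $\varphi$ of degree at most~$2$ over $\mathbb F$, let $A_\varphi=\{p\in N\;|\;\varphi(p)\in\mathbb F_0\}$. If $\varphi$ is uniformly random, then any three countries belong to $A_\varphi$ independently, each with probability $\frac13$.

Let $x$ be the average of the allocations $x^{A_\varphi}$. By the proof of Theorem~\ref{t-main}, we can compute $x$ in polynomial time, we have $\frac12x(N)\geq\frac{29}{54}\mu(G)$, and $x$ is the vector of expected utilities of a lottery over individually rational matchings.

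Let $f(G)$ be a largest matching $M$ such that for every $p$,
$$\max\{2\nu_p,\lfloor x_p\rfloor-1\}\;\leq\;s_p(M)\;\leq\;\min\{|V_p|,\lceil x_p\rceil+1\}.$$
These bounds say exactly that $M$ is individually rational and $|s_p(M)-x_p|<2$ for every $p$. By Lemma~\ref{l-round}, such a matching exists and $|f(G)|\geq\frac{29}{54}\mu(G)$.

To compute $f(G)$, we use the construction in the proof of~\cite[Lemma~1]{BBKPP}. Given an integer interval for each $s_p$, it produces in polynomial time a supergraph of $G$ whose perfect matchings, restricted to $E$, are exactly the matchings of $G$ that respect the intervals. We give weight $1$ to the edges of $E$ and weight $0$ to the new edges, and find a maximum weight perfect matching.

Finally, let $\hat x$ be the averaged target for $G-H$. By Lemma~\ref{l-truth},
$$s_p(f(G-H))+2\mu(G[H])<\hat x_p+2+2\mu(G[H])\leq x_p+2<s_p(f(G))+4.$$
The two outer expressions are integers, so the theorem follows.\qed
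\end{proof}

\section{Conclusions}\label{s-con}

We showed that, when countries match withheld pairs among themselves, truthful kidney exchange admits an approximation ratio below~$2$ that is independent of the number of countries. We did this by prescribing a target allocation that no country can improve by withholding, and then meeting it exactly in expectation.

Our proof does not extend to the model with recourse, which is the model of~\cite{AFKP}. Lemma~\ref{l-sandwich} controls how many vertices of a country are matched, whereas the value of recourse depends on which ones are matched. We pose the following open problems.
\begin{enumerate}
\item Is there an $\epsilon>0$ such that, for every $n$, some mechanism of ratio $2-\epsilon$ is truthful with recourse?
\item What is the optimal ratio without recourse? Our analysis gives $\frac32$ on graphs without domestic edges, and the value $\frac{54}{29}$ comes from the paths of type~2.
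\item Can the additive constant $3$ in Theorem~\ref{t-det} be lowered to $1$?
\end{enumerate}

\end{document}
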